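\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,array,longtable}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Hom{{\rm Hom}}
\def\Sym{{\rm Sym}}
\def\Tor{{\rm Tor}}
\def\sgn{{\rm sgn}}
\def\tr{{\rm tr}}
\def\eps{\varepsilon}
\def\mm{\mathfrak m}
\def\nn{\mathfrak n}
\def\la{\langle}
\def\ra{\rangle}

\title[Relations for $\SL_4$ and generators for $\SL_5$]{A second fundamental theorem for $\SL_4$ and the invariants of points, lines and hyperplanes in $\mathbb P_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a minimal presentation of the invariant ring of an arbitrary sum of fundamental representations of $\SL_4$. The relations are generated in degree at most $14$, and this bound is sharp. In particular, Braun's conjecture on the ideal of relations is false, and we obtain the statement that replaces it. For $\SL_5$ acting on any number of vectors, bivectors and covectors, we determine a minimal generating set. It consists of $51$ irreducible families of degree at most $13$.
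\end{abstract}

\maketitle

\section{Introduction}

The generators and relations of the $\SL_n$-invariants of vectors and covectors are classical, see~\cite{Weyl} and~\cite[\S 9]{PV}. Much less is known once the other exterior powers of $V=\CC^n$ are admitted, that is, once lines, planes and further subspaces join the points and hyperplanes of projective space. The symbolic method of Grosshans, Rota and Stein~\cite{GRS} gives an infinite spanning set. Invariants of lines in $\mathbb P_3$ were studied by Huang~\cite{Hu} and Vazzana~\cite{Va}.

Braun~\cite{Br} found a minimal generating set for arbitrary sums of fundamental representations of $\SL_4$. For $\SL_5$ he gave a generating set, and addressed minimality only for bivectors alone. He also exhibited ten families of relations for $\SL_4$ and conjectured that they generate all relations~\cite[Conj.~1.6]{Br}. Relations for representations with complete intersection invariant ring are treated in~\cite{Br2}. Some small cases and computations in low degree appear in the physics literature~\cite{CSS,Pou}.

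We determine all minimal relations for $\SL_4$, which settles the conjecture. For $\SL_5$ we determine the minimal generators whenever one of $\Lambda^2V$, $\Lambda^3V$ is absent.

Let $A,B,C$ be vector spaces of dimensions $n_1,n_2,n_{n-1}$, put $U=\Lambda^2V$, and set
$$
W=\Hom(A,V)\oplus\Hom(B,U)\oplus\Hom(C,V^*),\qquad R=\CC[W]^{\SL_n}.
$$
We regard elements of $A$, $B$, $C$ as vector, bivector and covector \emph{variables}. The group $H=\GL(A)\times\GL(B)\times\GL(C)$ acts on $R$. We write $A_\alpha$ for the Schur module of $A$ whose \emph{columns} have lengths $\alpha_1\ge\alpha_2\ge\cdots$. Thus $A_0=\CC$, $A_3=\Lambda^3A$ and $A_{11}=S^2A$. Juxtaposition of modules denotes the tensor product. The \emph{mirror} of a statement arises by exchanging $V$ with $V^*$ and $A$ with $C$.

Let $n=4$, so that $W$ is a general sum of fundamental representations. Brackets denote determinants, and $\la\,,\ra$ is the natural symmetric pairing on $V\oplus V^*$. Bivectors act skew-adjointly on $V\oplus V^*$ and exchange the summands: for $b=u\wedge v$,
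$$
b\xi=\la v,\xi\ra u-\la u,\xi\ra v,\qquad \la x,by\ra=[u,v,x,y].
$$
We have $bc+cb=2q(b,c)$ for a nondegenerate symmetric form $q$ on $U$. This is the Clifford module behind $\SL_4\cong{\rm Spin}_6$. Let $b_{[1\ldots k]}$ be the average of the products $\sgn(\sigma)b_{\sigma(1)}\cdots b_{\sigma(k)}$. The operator $b_{[1\ldots6]}$ is a scalar $\delta(b_1,\ldots,b_6)$ on $V$, and the opposite scalar on $V^*$.

We call the joint degree in $A$ and $C$ the \emph{spinor degree}, and write $R=R_0\oplus R_2\oplus\cdots$ accordingly. Up to scalars and decomposable terms, Braun's minimal generators are $q$, $\delta$, the invariants $\la\psi,b_{[1\ldots k]}\psi'\ra$ with $\psi,\psi'\in A\cup C$ and $0\le k\le5$, and the two determinants. They span $\Gamma=\Gamma_0+\Gamma_2+\Gamma_4$, where
\begin{gather*}
\Gamma_0=B_{11}+B_6,\qquad \Gamma_4=A_4+C_4,\\
\Gamma_2=A_1C_1(B_0+B_2+B_4)+(A_2+C_2)(B_1+B_5)+(A_{11}+C_{11})B_3 .
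\end{gather*}
Let $S=\Sym(\Gamma)$, let $\mm$ be its homogeneous maximal ideal, and let $I=\ker(S\to R)$.

\begin{theorem}\label{th:min}
For $\SL_4$ and all $n_1,n_2,n_3$, the $H$-module $I/\mm I$ of minimal relations is the sum of the rows of the following table. In each row the two modules are to be tensored, and each row that is not symmetric in $A$ and $C$ is accompanied by its mirror.
{\renewcommand{\arraystretch}{1.25}
\begin{longtable}{c>{$}l<{$}>{$}l<{$}}
{\rm Spinor degree}&\text{\rm Module in }A,C&\text{\rm Module in }B\\ \hline
$0$&\CC&B_{71}+S^2B_6\\ \hline
$2$&A_1C_1&B_6(B_2+B_4)\\
&A_2&B_6(B_1+B_5)\\
&A_{11}&B_6B_3\\ \hline
$4$&A_{1111}&B_{51}+\boxed{B_{44}}\\
&A_{211}&B_4+B_3B_5+\Lambda^2B_3\\
&A_{22}&B_6+S^2B_3+S^2B_5\\
&A_{31}&B_{31}+(B_1+B_3)B_5+\Lambda^2B_5\\
&A_4&S^2(B_1+B_5)\\
&A_{111}C_1&(B_1+B_3)B_4+\boxed{B_{54}}\\
&A_{21}C_1&(B_3+B_5)(B_0+B_2+B_4)\\
&A_3C_1&B_{21}+B_1B_4+B_5(B_2+B_4)\\
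&A_{11}C_{11}&B_4+B_1B_5+B_3B_3+S^2B_4+\boxed{B_{53}+B_{55}}\\
&A_{11}C_2&B_4+B_3B_5+\Lambda^2(B_2+B_4)\\
&A_2C_2&B_2+B_6+(B_1+B_5)B_5+S^2(B_2+B_4)\\ \hline
$6$&A_5C_1&B_0\\
&A_5A_1&B_1\\
&A_4A_1C_1&B_2+B_4\\
&A_4A_2&B_5\\
&A_4C_2&B_1+B_5\\
&A_4(A_{11}+C_{11})&B_3\\
&A_3C_3&\boxed{B_{11}}\\ \hline
$8$&A_{62}+A_8&B_0\\
&A_4C_4&B_0
\end{longtable}}
\noindent
The boxed relations have no term quadratic in the generators. The quadratic parts of the others are linearly independent. In particular, $I$ is generated in degree at most $14$ as polynomials on $W$, and degree $14$ is needed if $n_1\ge2$ and $n_2\ge5$.
\end{theorem}

\begin{corollary}\label{cor:conj}
The relations of~\cite[Thm.~1.5]{Br}, even together with their mirrors, do not generate $I$ if $n_2\ge6$ and $n_1+n_3\ge1$.
\end{corollary}

All these relations come from a few identities. A \emph{word} is a covariant $b_1\cdots b_k\psi$ with \emph{letters} $b_i\in B$ and $\psi\in A\cup C$. Let $M^+$ and $M^-$ be the $R_0$-modules spanned by the words with values in $V$ and $V^*$, respectively. On $M^+$ we have the alternating forms
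$$
\xi(x)=\la x,\xi\ra,\qquad b(x,y)=\la x,by\ra,\qquad \eps(x_1,\ldots,x_4)=[x_1,\ldots,x_4],
$$
where $\xi\in M^-$ and $b\in B$. Wedge products are sums over shuffles, and $\iota_x$ inserts $x$ as first argument. The identities are
\begin{gather}
\delta(b_1,\ldots,b_6)\delta(c_1,\ldots,c_6)=-\det\bigl(q(b_i,c_j)\bigr),\tag{R1}\\
\sum_{i=1}^7(-1)^iq(b_i,c)\,\delta(b_1,\ldots,\widehat{b_i},\ldots,b_7)=0,\tag{R2}\\
\pm\delta(b_1,\ldots,b_6)\la\psi,c_{[k\ldots1]}\psi'\ra=\sum_{|J|=k}\sgn(J^c,J)\det\bigl(q(b_j,c_l)\bigr)_{j\in J}\la\psi,b_{[J^c]}\psi'\ra,\tag{R3}\\
\iota_{b\xi}\eps=\xi\wedge b,\tag{R4}\\
\xi\wedge\eps=0,\tag{R5}\\
\eps\wedge\iota_x\iota_y\iota_z\eps=0,\qquad[\xi_1,\ldots,\xi_4]\,\eps=\xi_1\wedge\cdots\wedge\xi_4.\tag{R6}
\end{gather}
In (R3), $J\subseteq\{1,\ldots,6\}$, and the sign is $+$ for $\psi\in C$ and $-$ for $\psi\in A$.

\begin{theorem}\label{th:pres}
{\rm(i)} The algebra $R_0$ is presented by $\Gamma_0$ and {\rm(R1)}, {\rm(R2)}. The $R_0$-module $R_2$ is presented by $\Gamma_2$ and {\rm(R3)} for $1\le k\le5$.

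{\rm(ii)} The algebra $R$ is the quotient of
$$
\Sym_{R_0}\bigl(R_2\oplus\Lambda^4_{R_0}M^+\oplus\Lambda^4_{R_0}M^-\bigr)
$$
by {\rm(R4)--(R6)} and their mirrors, where $[x_1,\ldots,x_4]$ stands for $x_1\wedge\cdots\wedge x_4$. In {\rm(R6)} it suffices to take all arguments in $A\cup C$.
\end{theorem}

The statement on $R_0$ is Weyl's theorem for ${\rm SO}_6$. Part (i) also presents $M^\pm$, since these are the parts of $R_2$ linear in one additional variable.

\begin{theorem}\label{th:five}
For $\SL_5$, each of the following $51$ modules, unless it is zero, occurs exactly once in $R$. Bases of these submodules form a minimal generating set of $R$. In particular, $R$ is generated in degree at most $13$, and this bound is sharp.
{\renewcommand{\arraystretch}{1.15}
\begin{longtable}{>{$}c<{$}>{$}l<{$}>{$}l<{$}}
s&\text{\rm Cores}&\text{\rm Descendants}\\ \hline
0&\Lambda^{10}B&\\ \hline
2&A_2B_9&\\
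&A_1C_1&A_1B_{11}\\
&B_1C_2&B_{21}C_1,\ B_{311}\\ \hline
3&A_3B_1,\ A_{111}B_6,\ B_9C_3&\\
&A_2B_2C_1&A_2B_{31}\\
&A_1B_3C_{11}&A_1B_{41}C_1,\ A_1B_{52}\\
&B_4C_{111}&B_{51}C_{11},\ B_{62}C_1,\ B_{73}\\
&A_{11}B_7C_1&A_{11}B_{81}\\
&A_1B_8C_2&A_1B_{91}C_1\\ \hline
4&A_{22}B_3,\ A_{31}B_8&\\
&A_{21}B_4C_1&A_{21}B_{51}\\
&A_2B_5C_{11}&A_2B_{61}C_1,\ A_2B_{72}\\
&A_{11}B_5C_2&A_{11}B_{61}C_1,\ A_{11}B_{711}\\
&A_1B_6C_{21}&A_1B_{71}C_2,\ A_1B_{71}C_{11},\ A_1B_{82}C_1,\\
&&A_1B_{811}C_1,\ A_1B_{921}\\
&B_7C_{22}&B_{81}C_{21},\ B_{92}C_{11},\ B_{911}C_2\\ \hline
5&A_5,\ C_5,\ A_{311}B_5&\\
&A_{31}B_6C_1&A_{31}B_{71}\\
&A_3B_7C_2&A_3B_{81}C_1\\ \hline
6&A_{33}B_7&
\end{longtable}}
\end{theorem}

The arrangement of this table is explained in Section~\ref{sec:five}. The theorem concerns points, lines and hyperplanes in $\mathbb P_4$. Its mirror covers points, planes and hyperplanes.

Section~\ref{sec:cov} deals with covariants of bivectors and proves Theorem~\ref{th:pres}(i). Part (ii) follows in Section~\ref{sec:rel}. In Section~\ref{sec:min} we extract the minimal relations. Section~\ref{sec:five}, on $\SL_5$, is independent of these, and Section~\ref{sec:out} states what is left open.

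\section{Covariants and Gram determinants}\label{sec:cov}

All our constructions are polynomial functors in $A,B,C$. We may therefore assume these spaces large, and pass to multilinear elements by polarization. Until Section~\ref{sec:five}, let $n=4$.

The identities (R1)--(R6) hold in $R$. Indeed, (R1) and (R3) are checked on an orthonormal basis of $U$, and (R2), (R5), (R6) are classical. For $b=u\wedge v$, the identity (R4) is (R5) with $u$ and $v$ inserted. It corresponds to pulling over an edge in~\cite{Br}.

Let $T=\CC[\Hom(B,U)]$. Via $q$, this is a module over $Q=\Sym(S^2B)$. For $i\ge j\ge0$ and $i+j\le6$, let $U_{[ij]}\subseteq\Lambda^iU\otimes\Lambda^jU$ be the irreducible ${\rm O}(U)$-module of traceless tensors with columns $i,j$. Put $L_{ij}=(T\otimes U_{[ij]})^{{\rm O}(U)}$. We use the first two terms of the minimal free resolution of this module.

\begin{theorem}[Sam, Snowden, Weyman {\cite[\S4]{SSW}}; see also \cite{EW}]\label{th:ssw}
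We have $\Tor_0^Q(L_{ij},\CC)=B_{ij}$ and $\Tor_1^Q(L_{ij},\CC)=B_{7-j,7-i}$.
\end{theorem}

Let $G_{ij}$ be the $7\times7$ Gram determinant of $q$ with rows $a_1,\ldots,a_j,b_1,\ldots,b_{7-j}$ and columns $a'_1,\ldots,a'_i,c_1,\ldots,c_{7-i}$. It is bilinear in $a=a_1\wedge\cdots\wedge a_j$ and $a'=a'_1\wedge\cdots\wedge a'_i$. It vanishes identically, and each of its terms contains a factor $q(b_s,c_t)$. So it is a relation with coefficients in $Q_+$ among covariants of type $\Lambda^iU\otimes\Lambda^jU$.

\begin{lemma}\label{le:gram}
The $U_{[ij]}$-components of the relations $G_{ij}$ span $\Tor_1^Q(L_{ij},\CC)$.
\end{lemma}

\begin{proof}
They have the right degree, and $\Tor_1$ is irreducible. So it suffices to see that they are nonzero in the free cover $Q\otimes B_{ij}$. On traceless tensors the entries $q(a_s,a'_t)$ contribute nothing. Take a basis $e_1,e_2,\ldots$ of $B$, specialize $q$ to the identity matrix, and apply the functional $(e_1^*\wedge\cdots\wedge e_i^*)\otimes(e_1^*\wedge\cdots\wedge e_j^*)$ on $B_{ij}$. For $b=(e_1,\ldots,e_{7-j})$ and $c=(e_1,\ldots,e_j,e_{i+1},\ldots,e_{7-j})$, the determinant becomes $\pm1$.
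\end{proof}

Let $P_s$ be the space of polynomials of degree $s$ in the vectors and covectors. Put $Y_k=\Hom_{\SL_4}(\Lambda^kU,P_2)$ and $Z_{ij}=\Hom_{\SL_4}(U_{[ij]},P_4)$. Since $(V\oplus V^*)^{\otimes2}\cong\Lambda U$,
\begin{equation}\label{eq:dec}
R_2=\bigoplus_{k=0}^6Y_k\otimes L_{k0},\qquad R_4=\bigoplus_{i,j}Z_{ij}\otimes L_{ij}.
\end{equation}
The generators $Y_k\otimes B_k$ of $R_2$ are spanned by the $\la\psi,b_{[1\ldots k]}\psi'\ra$. We have $Z_{ij}\cong Z_{6-i,j}$, and the Cauchy and Pieri rules give the following list, in which dots stand for the mirror of the preceding terms:
\begin{equation}\label{eq:Z}
\begin{aligned}
Z_{00}&=A_4+C_4+A_{11}C_{11}+A_2C_2,& Z_{21}&=A_{21}C_1+\cdots,\\
Z_{10}&=(A_{21}+A_3)C_1+\cdots,& Z_{31}&=A_{211}+A_{11}C_2+\cdots,\\
Z_{20}&=A_{31}+C_{31}+(A_{11}+A_2)(C_{11}+C_2),& Z_{22}&=A_{11}C_{11},\\
Z_{30}&=(A_{111}+A_{21}+A_3)C_1+\cdots,& Z_{32}&=A_{111}C_1+\cdots,\\
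Z_{11}&=A_{22}+C_{22}+A_2C_2,& Z_{33}&=A_{1111}+\cdots.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:pres}(i)]
By~\cite[Ch.~II, \S\S 9, 17]{Weyl}, $R_0$ is presented by (R1), (R2) and the Gram determinants of size seven. The latter follow from the former by Laplace expansion.

Let $R_2'$ be the $R_0$-module presented by $\Gamma_2$ and (R3). In it, define $\la\xi,b_{[1\ldots6]}x\ra$ to be $\delta\cdot\la\xi,x\ra$. Then (R3) holds for $k=0$, and for $k=6$ by (R1). By (R3), the $Y_k\otimes B_k$ with $0\le k\le6$ generate $R_2'$ over $Q$. Now write (R3) for $k=6-i$ and $b_1,\ldots,\widehat{b_s},\ldots,b_7$, multiply by $(-1)^sq(b_s,c_{7-i})$, and sum over $s$. The left side vanishes by (R2). The right side is a Laplace expansion of $\pm G_{i0}$. So all $Q$-relations of $R_2$ hold in $R_2'$ by Lemma~\ref{le:gram}, and $R_2'=R_2$.
\end{proof}

\section{Relations of $\SL_4$}\label{sec:rel}

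Consider the symmetric algebra in Theorem~\ref{th:pres}(ii). Let
$$
R^\flat\to R^\natural\to R^\sharp
$$
be its quotients by (R4), by (R4)--(R5), and by (R4)--(R6), always with mirrors. The natural maps $\pi$ to $R$ are bijective in spinor degree at most two. By (R4), $S$ maps onto $R^\flat$. The kernel is generated in spinor degree at most four, because $R^\flat$ is defined by generators and relations of such degrees.

Substituting words for vector and covector variables induces homomorphisms of each of these algebras. Hence an identity proved for variables holds for all words.

Let $w$ be a product of letters, with adjoint $w^T$. If $w$ is even, it acts on forms on $M^+$ as a derivation, $(w\cdot\theta)(x_1,\ldots)=\sum_i\theta(\ldots,wx_i,\ldots)$. If $w$ is odd, then $\omega=(w-w^T)|_{V^*}$ is a covariant with values in $U$, and so defines a two-form with values in $R_2$.

\begin{lemma}\label{le:trace}
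In $R^\flat$ we have $w\cdot\eps=\tr_V(w)\eps$ for even $w$, and $\iota_{\omega\xi}\eps=\xi\wedge\omega$ for odd $w$.
\end{lemma}

\begin{proof}
By $R_0$-linearity, we may take $w=b_{[1\ldots k]}$ with $k\le5$. For odd $w'$, (R4) gives
$$
(bw')\cdot\eps=\theta\wedge b,\qquad \theta(x,y)=\la w'x,y\ra-\la w'y,x\ra .
$$
For $w'=b'$ we get $\theta=-2b'$, so that $\theta\wedge b$ is symmetric in $b,b'$. For the self-adjoint operator $w'=b_{[234]}$ we get $\theta=0$. Hence $b_{[12]}\cdot\eps=b_{[1234]}\cdot\eps=0$, while $1\cdot\eps=4\eps$. This is the first claim.

The second claim is (R4) for $k=1$ and trivial for $k=3$. For $k=5$, put $t=b_{[1234]}$. Then $t^T=t$ and $tb_5+b_5t=2w$. Using (R4) twice,
\begin{align*}
0=\iota_{b_5\xi}(t\cdot\eps)&=\iota_{tb_5\xi}\eps+t\xi\wedge b_5+\xi\wedge(t\cdot b_5)\\
&=2\iota_{w\xi}\eps+2\xi\wedge\beta,\qquad\text{where }\beta(x,y)=\la x,wy\ra .
\end{align*}
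The claimed formula holds in $R$ for every $\xi$. So $-2\beta$ is the two-form of $\omega=2w|_{V^*}$, and the formula holds in $R^\flat$.
\end{proof}

We record degrees in $(A,B,C)$ as triples. In $R^\flat$, (R4) gives
\begin{equation}\label{eq:E}
E(b;\xi,\eta):=\iota_{b\eta}(\xi\wedge\eps)=b(\xi,\eta)\,\eps-\xi\wedge\eta\wedge b .
\end{equation}

\begin{lemma}\label{le:small}
The map $R^\natural\to R$ is injective in degrees $(6,1,0)$, $(2,1,4)$ and their mirrors. Every instance of {\rm(R6)} in which some argument is a word with at least one letter holds in $R^\natural$.
\end{lemma}

\begin{proof}
In degree $(6,1,0)$, $S$ is $A_4A_2B_1$. The relations (R5) with $\xi=bx$ span the image of $A_5A_1B_1$. The quotient $A_{42}B_1$ is irreducible and has nonzero image in $R$. In degree $(2,1,4)$, the mirror of~\eqref{eq:E} eliminates the determinant. What remains are polynomials in $b(\xi_i,\xi_j)$ and $\la x,\xi_i\ra$ for four covectors $\xi_i$. These invariants are algebraically independent, as one sees by taking the $\xi_i$ to be a basis.

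Let $\varphi=[\,\cdot\,,y_1,y_2,y_3]$. As covariants, $b\varphi=-\sum_{\rm cyc}b(y_2,y_3)y_1$. Therefore
\begin{equation}\label{eq:phi}
\sum_{\rm cyc}b(y_2,y_3)\,\iota_{y_1}\eps=-\varphi\wedge b
\end{equation}
holds in $R$. It has degree $(6,1,0)$, so it holds in $R^\natural$, where we now compute.

The first relation in (R6) is $\varphi\wedge\eps=0$. If $y_1=b\eta$, then (R4) writes $\varphi$ as a combination of the forms given by words in $M^-$, and (R5) applies. If instead $b\eta$ is one of the five arguments, use
$$
\iota_{b\eta}(\varphi\wedge\eps)=\sum_{\rm cyc}\eta(y_1)b(y_2,y_3)\,\eps+\eta\wedge\varphi\wedge b
=\sum_{\rm cyc}b(y_2,y_3)\,\iota_{y_1}(\eta\wedge\eps)=0 .
$$
Next, \eqref{eq:E} and (R5) give $\xi\wedge\eta\wedge\zeta\wedge b=0$. Contract with $x$, and use $\iota_xb=-bx$, \eqref{eq:E} and the mirror of (R4). The result is
$$
[bx,\xi,\eta,\zeta]\,\eps-bx\wedge\xi\wedge\eta\wedge\zeta=0.
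$$
The second relation in (R6) is its own mirror, so this finishes the proof.
\end{proof}

As in the symbolic method, we now replace a bivector by $u\wedge v$. The point is to show that the reverse operation is well defined on $R^\sharp$. Let $u,v$ be new vector variables and $b$ a new bivector variable. For an invariant $f$ bilinear in $u,v$, let $D_0f$ arise by replacing $u_iv_j$ with $b_{ij}$. This lowers the spinor degree by two. If $f$ is linear in $b$, then
\begin{equation}\label{eq:inverse}
D_0\bigl(f|_{b=u\wedge v}\bigr)=2f .
\end{equation}

\begin{proposition}\label{prop:D}
There is an $R^\sharp(A,B,C)$-linear map $D$ from the part of $R^\sharp$ bilinear in $u,v$ to the part linear in $b$ such that $\pi D=D_0\pi$.
\end{proposition}

\begin{proof}
The bilinear part of $S$ is a free $S(A,B,C)$-module on generators $g(u,v)$ and on products of generators $g(u)h(v)$. Put $Dg(u,v)=D_0g(u,v)$, which makes sense in $R^\sharp$ as its spinor degree is at most two. The generator $h(v)$ is either $\la v,\eta\ra$ with $\eta\in M^-$ or a determinant. Put
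\begin{equation}\label{eq:D}
\begin{aligned}
D\bigl(g(u)\la v,\eta\ra\bigr)&=g(b\eta),\\
D\bigl(g(u)[v,y_1,y_2,y_3]\bigr)&=-\sum_{\rm cyc}b(y_2,y_3)\,g(y_1).
\end{aligned}
\end{equation}
This defines a map to $R^\sharp$ with $\pi D=D_0\pi$. By linearity, \eqref{eq:D} holds for every $\eta\in M^-$ and every polynomial $g$ that is linear in $u$ and free of $v$.

The map $D$ changes sign when $u$ and $v$ are exchanged. This is clear if the result has spinor degree at most two. For a determinant times a pairing it is (R4), and for two determinants it is~\eqref{eq:phi}.

We must show that $D$ kills the multiples of each defining relation $r$. If $r$ is free of $u$ and $v$, this follows from linearity. If $r$ contains only $u$, then~\eqref{eq:D} yields substitution instances of $r$, which vanish. The case of $v$ follows by the sign change. So let $r$ contain both. If its spinor degree is at most four, then $Dr$ has spinor degree at most two and vanishes in $R$, hence in $R^\sharp$. Thus $D$ is defined on $R^\flat$.

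\medskip\noindent
\textbf{Case 1: $r=(\xi\wedge\eps)(x_1,\ldots,x_5)$.} If $x_1=w_1u$ and $\xi=w_2v$, put $w=w_1bw_2^T$. Then~\eqref{eq:D} gives
$$
Dr=\bigl(\tr_V(w)\eps-w\cdot\eps\bigr)(x_2,\ldots,x_5).
$$
If $x_1=w_1u$ and $x_2=w_2v$, define $w$ by the same formula. Then
$$
Dr=\bigl(\xi\wedge\omega-\iota_{\omega\xi}\eps\bigr)(x_3,x_4,x_5),\qquad\omega=w-w^T .
$$
Both vanish by Lemma~\ref{le:trace}. The mirror of (R5) leads to the mirrors of these expressions.

\medskip\noindent
\textbf{Case 2: $r$ is an instance of (R6).} By Case~1 and Lemma~\ref{le:small}, we may assume that all arguments are variables. Then $Dr$ has degree $(6,1,0)$ or $(2,1,4)$ and vanishes in $R$. By Lemma~\ref{le:small}, it vanishes in $R^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pres}(ii)]
We show by induction on the $B$-degree, for all $A,B,C$ at once, that $\pi:R^\sharp\to R$ is bijective. In $B$-degree zero, this is the content of the fundamental theorems for vectors and covectors~\cite[\S\S9.3, 9.4]{PV}. Surjectivity in higher degree follows from~\eqref{eq:inverse} and Proposition~\ref{prop:D}.

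Let $f\in\ker\pi$ be multilinear and contain $b$. Write $f=\sum g_if_i$, where the $g_i$ are generators containing $b$. By induction, $g_i|_{b=u\wedge v}$ has a preimage $\tilde g_i$ in $R^\sharp$, and $\sum\tilde g_if_i=0$. The $g_i$ have spinor degree at most two, so $D\tilde g_i=2g_i$ by~\eqref{eq:inverse}. Hence $2f=D(\sum\tilde g_if_i)=0$. The last assertion is contained in Lemma~\ref{le:small}.
\end{proof}

\section{Minimal relations of $\SL_4$}\label{sec:min}

Let $\nn$ be the homogeneous maximal ideal of $R_0$. Since $I\subseteq\mm^2$, relations with linearly independent quadratic parts are independent in $I/\mm I$.

\begin{proposition}\label{prop:four}
Theorem~\ref{th:min} holds in spinor degree four.
\end{proposition}

\begin{proof}
Modulo the relations of smaller spinor degree, the part of $S$ of spinor degree four is $F=S^2_{R_0}R_2\oplus(R_0\otimes\Gamma_4)$. Let $K=\ker(F\to R_4)$. We have to compute $K/\nn K$. With $X=(K\cap\nn F)/\nn K$, there is an exact sequence
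$$
0\to X\to K/\nn K\to S^2\Gamma_2\oplus\Gamma_4\to R_4/\nn R_4\to0 .
$$
Taking a constant for $b_7$ in (R2) shows $\delta T_+\subseteq Q_+T$. So by~\eqref{eq:dec}, $\nn R_4/Q_+R_4=Z_{60}B_6$ and
$$
R_4/\nn R_4=\bigoplus_{(i,j)\ne(6,0)}Z_{ij}B_{ij}.
$$
Subtract this from $S^2\Gamma_2\oplus\Gamma_4$, using~\eqref{eq:Z}, $B_iB_j=B_{ij}+B_{i+1}B_{j-1}$ for $i\ge j\ge1$, $S^2B_2=B_{22}+B_4$ and $S^2B_3=B_{33}+B_{51}$. This gives the unboxed entries. For example, the coefficient of $A_{22}$ is
$$
S^2(B_1+B_5)+S^2B_3-B_{11}-B_{51}=B_6+S^2B_3+S^2B_5 .
$$

It remains to identify $X$ with the boxed entries. Consider the map
$$
\partial:\ \Tor_1^Q(R_4,\CC)=\ker(Q_+\otimes_QR_4\to R_4)\to X,\qquad\sum r\otimes f\mapsto\sum r\tilde f,
$$
which does not depend on the lifts $\tilde f\in F$. Let $F^0$ be the part of $F$ of $B$-degree zero. By (R1) and (R3), $\nn F=Q_+F+B_6F^0$. The space $B_6\otimes F^0\cong Z_{60}B_6$ injects into $R_4/Q_+R_4$. Hence $K\cap\nn F\subseteq Q_+F$, and $\partial$ is surjective. Its source is $\bigoplus Z_{ij}B_{7-j,7-i}$ and is spanned by Gram relations. We distinguish three cases.

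\medskip\noindent
\textbf{Case 1: $j=0$.} Here $a'$ is a quartic covariant of the vectors and covectors. Expand $G_{i0}$ along its last column $c=c_{7-i}$. By (R1), the minor belonging to $q(b_s,c)$ equals $-\delta(\ldots,\widehat{b_s},\ldots)f$, where $f=\delta(a',c_1,\ldots,c_{6-i})\in R_4$. Lift all these minors by means of one lift of $f$. Then (R2) shows $\partial G_{i0}=0$.

\medskip\noindent
\textbf{Case 2: $j=1$.} The product $Y_i\otimes Y_1\to Z_{i1}$ is surjective. Indeed, each summand $A_\alpha C_\gamma$ of $Z_{i1}$ in~\eqref{eq:Z} belongs to the top $\SL_4$-component of its isotypic part of $P_4$. The highest weight vector of that component is a product of minors, one for each column of $\alpha$ and $\gamma$. All columns have length at most two, and one has length two. So this vector is the product of two highest weight vectors in $P_2$, of types $U$ and $\Lambda^iU$.

Now $\Lambda^iU\otimes U=U_{[i1]}\oplus\Lambda^{i+1}U\oplus\Lambda^{i-1}U$. By Case~1 and Lemma~\ref{le:gram}, it suffices to prove $\partial G_{i1}=0$ for quadratic covariants $a\in Y_1$ and $a'\in Y_i$. Expand along the last column as before. This time $f$ lies in $R_2$. The minor belonging to $q(b_s,c)$ lifts to the product $-\delta(a,\ldots,\widehat{b_s},\ldots)\cdot f$ in $S^2_{R_0}R_2$. The minor belonging to $q(a,c)$ lies in $Q_+R_2$ and equals $-\delta(b_1,\ldots,b_6)f$. So $\partial G_{i1}$ is represented by $\pm f$ times the left side of (R2) for $a,b_1,\ldots,b_6$. That factor is zero in $R_2$.

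\medskip\noindent
\textbf{Case 3: $j\ge2$.} The summands are $Z_{22}B_{55}$, $Z_{42}B_{53}$, $Z_{32}B_{54}$ and $Z_{33}B_{44}$. Their diagrams in $B$ have at most five rows, so we may test injectivity of $\partial$ for $\dim B=5$. Then $R_0=Q$, and $R_2$ is free by Theorem~\ref{th:ssw}. Thus $F$ is free and $\partial$ is bijective. These summands are the boxed entries.
\end{proof}

For a bivector $b$, three vectors and three covectors, put $p_i=b(x_j,x_k)$ and $p_i'=b(\xi_j,\xi_k)$, where $(i,j,k)$ is cyclic. The Pfaffian of the form $b$ on the six vectors $x_1,x_2,x_3,b\xi_1,b\xi_2,b\xi_3$ vanishes. Dividing it by $q(b,b)^2$ gives the relation
\begin{equation}\label{eq:pf}
\Pi=q(b,b)\det\bigl(\la x_i,\xi_j\ra\bigr)+\sum_{i,j}p_i\la x_i,\xi_j\ra p_j',
\end{equation}
which is its own mirror and has type $A_3B_{11}C_3$.

\begin{proposition}\label{prop:six}
In spinor degree six, $I/\mm I$ consists of the unboxed modules in Theorem~\ref{th:min} and the span of the classes of $\Pi$.
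\end{proposition}

\begin{proof}
By Theorem~\ref{th:pres}, $R^\flat$ is the quotient of $S$ by all relations of spinor degree at most four. The kernel $N$ of $R^\flat_6\to R_6$ is spanned over $R_0$ by the elements
$$
r=(\xi\wedge\eps)(x_1,\ldots,x_5),
$$
with words as arguments, and their mirrors. We have to compute $N/\nn N$, and write $\equiv$ for equality there. Modulo $\nn M^\pm$, a word is alternating in its letters, and it vanishes if it has six or more.

\medskip\noindent
\textbf{Case 1: exactly one $x_i$ is not a variable.} Then $\pm r$ is a value of the form $E(b;\xi,\eta)$ of~\eqref{eq:E} on four variables. This form is skew in $\xi,\eta$, and depends on $b,\eta$ only through $b\eta$. So its class is alternating in all letters, and vanishes if $b\eta$ has at least six. We claim that
\begin{equation}\label{eq:shift}
E(b_1;\xi,b_2b_3\eta)\equiv E(b_1;\eta,b_2b_3\xi).
\end{equation}
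We may alternate in the $b_i$. The coefficients of $\eps$ then agree, since $b_{[123]}$ is self-adjoint. Up to sign, the difference is the alternation of
$$
(\xi\wedge b_{[23]}\eta+b_{[23]}\xi\wedge\eta)\wedge b_1 .
$$
The first factor is the image of $\xi\wedge\eta\in\Lambda^2V^*\cong U$ under $b_{[23]}\in\mathfrak{so}(U)$. It is therefore a constant multiple of $b_3(\xi,\eta)b_2-b_2(\xi,\eta)b_3$. This identity has spinor degree four, so it holds in $R^\flat$. As two-forms commute, the alternation vanishes, which proves~\eqref{eq:shift}.

By~\eqref{eq:shift} and skew symmetry, we can move letters in pairs between $\xi$ and $\eta$. If one of the two underlying variables is a covector, we arrange that $\xi$ is this variable. Otherwise we arrange that $\xi$ has one letter. In both situations the class vanishes if there are at least six letters in total. The same moves, with the same signs, apply to $b(\xi,\eta)$ modulo $\nn R_2$. So the class has the same symmetry in the underlying variables as the corresponding generator. Thus the relations of this case span a quotient of $A_4\Gamma'$, where $\Gamma'$ is $\Gamma_2$ without the summands $A_1C_1B_0$ and $A_2B_1$. By~\eqref{eq:E}, their quadratic parts fill $A_4\Gamma'\subseteq S^2\Gamma$.

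\medskip\noindent
\textbf{Case 2: all $x_i$ are variables.} If $\xi$ has at most one letter, we obtain $A_5C_1$ and $A_5A_1B_1$. Their quadratic parts embed into $A_4\cdot A_1C_1$ and $A_4\cdot A_2B_1$, and so are independent of those in Case~1. Longer words give nothing new. Indeed, \eqref{eq:E} and the identity $b\wedge b'=-2q(b,b')\eps$ show that
$$
\sum_i(-1)^iE(b';bx_i,\eta)(x_1,\ldots,\widehat{x_i},\ldots,x_5)=\bigl(bb'\eta\wedge\eps+4q(b,b')\,\eta\wedge\eps\bigr)(x_1,\ldots,x_5).
$$

\medskip\noindent
\textbf{Case 3: $r=(\xi\wedge\eps)(b\eta,b'\eta',x_1,x_2,x_3)$.} By~\eqref{eq:E}, $r$ is skew in $\xi,\eta$ and in $\xi,\eta'$. Hence it is alternating in $\xi,\eta,\eta'$ and symmetric in $b,b'$. The module $A_3B_{11}C_3$ occurs twice in $S$, through the two terms of~\eqref{eq:pf}, and therefore once in $I$. So $r$ is a fixed multiple of the polarization of $\Pi$, first for variables and then for words. We may assume that the multiple is nonzero.

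We claim that $r\equiv0$ if one of the six arguments of $\Pi$ has a letter. Since $\Pi$ is its own mirror, we may assume $x_1=b''\eta''$. Then $r$ is alternating in $\xi,\eta,\eta',\eta''$ and symmetric in $b,b',b''$. By substitution and polarization, we may assume $b=b'=b''$ and that the other arguments are variables. The only monomials of this degree that are not divisible by $q(b,b)$ have the form $b(x_2,x_3)b(\xi,\eta)b(\eta',\eta'')$. Alternating them in the covectors gives a multiple of $q(b,b)b(x_2,x_3)[\xi,\eta,\eta',\eta'']$. So $r=q(b,b)r'$, and $r'\in N$ because $R$ is a domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:min}]
By Theorem~\ref{th:pres}, the minimal relations have spinor degree at most eight. In spinor degree zero they come from (R1) and (R2), in degree two from (R3), and in degree eight from (R6) with variables as arguments. These relations are determined by their terms in $S^2B_6+B_{11}B_6$, in $B_6\Gamma_2$, and in $S^2\Gamma_4$, respectively. So they are minimal, and they span the listed modules. Propositions~\ref{prop:four} and~\ref{prop:six} give the rest, once we know that $\Pi\notin\mm I$. For $(n_1,n_2,n_3)=(3,1,3)$, all other modules in the table vanish while $\Pi\ne0$. Hence $\Pi$ is a minimal relation.
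\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
The relations $\Upsilon_8,\Upsilon_9,\Upsilon_{10}$ of~\cite{Br} have spinor degree zero. Each of $\Upsilon_1,\ldots,\Upsilon_7$ contains a determinant of four vectors, or a product of two invariants that both involve a vector. So these have spinor degree at least four. The ideal they all generate with their mirrors therefore misses the minimal relations $(A_{11}+C_{11})B_6B_3$, which have spinor degree two.
\end{proof}

\begin{remark}
For one point and four lines, $R$ has dimension $13$ and $14$ generators. The table reduces to the single relation $A_{1111}B_{44}$ of degree $12$, the Gram relation $G_{33}$. For $(n_1,n_2,n_3)=(2,3,2)$ there are $34$ generators and $70$ minimal relations.
\end{remark}

\section{Invariants of $\SL_5$}\label{sec:five}

Now let $n=5$. A bivector $b^{ij}$ also defines a three-form $b_{ijk}=\frac12\eps_{pqijk}b^{pq}$. Two bivectors define a covector $b\wedge b'$, which is symmetric in $b,b'$. Following the ``black holes'' of~\cite{Br}, we call it a \emph{hole}. A \emph{network} is a connected complete contraction of tensors $x^i$, $\xi_i$, $b^{ij}$ and $b_{ijk}$.

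Let $\mathcal F^h\subseteq R_+/R_+^2$ be spanned by the classes obtained from multilinear invariants by substituting holes for $h$ of their covectors. This is a decreasing filtration, finite in each degree. The next lemma is Braun's normal form and his swapping of colors~\cite[\S5]{Br}, stated with tensors.

\begin{lemma}\label{le:net}
The networks and the determinants of vectors and of covectors generate $R$. Modulo $\mathcal F^1$, a network is alternating in its bivectors.
\end{lemma}

\begin{proof}
Multilinear invariants are spanned by complete contractions with copies of $\eps_{ijklm}$ or of $\eps^{ijklm}$, but not both. An $\eps$ that meets no bivector yields a determinant. Any other $\eps$ can be removed, because $\eps_{pijkl}b^{pq}$ is a multiple of the alternation of $\delta^q_ib_{jkl}$, where $\delta^q_i$ is the Kronecker symbol.

We have $S^2U=V_{22}\oplus V^*$, and $V\otimes\Lambda^2V^*$ does not contain $V_{22}$. So the tensor $b^{pi}b'_{pjk}+b'^{pi}b_{pjk}$ depends only on $b\wedge b'$. Hence exchanging two adjacent bivectors changes the sign modulo $\mathcal F^1$. Vectors and covectors are leaves of the network, so these exchanges generate all permutations.
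\end{proof}

In terms of the fundamental weights, the constituents of $U_k=\Lambda^kU$ are as follows~\cite[\S2.3]{Wey}:
\begin{equation}\label{eq:wedge}
\begin{array}{c|c|c|c|c}
k=1&2&3&4&5\\ \hline
\omega_2&\omega_1+\omega_3&2\omega_1+\omega_4&3\omega_1&2\omega_1+\omega_3\\
&&2\omega_3&\omega_1+\omega_3+\omega_4&\omega_2+2\omega_4
\end{array}
\end{equation}
Moreover, $U_{10-k}$ is dual to $U_k$. Put $\chi(\alpha,\gamma)=\sum\omega_{5-\alpha_i}+\sum\omega_{\gamma_i}$, with $\omega_0=\omega_5=0$. Modulo the pairings $\la x,\xi\ra$, the polynomial ring in the vectors and covectors is the sum, over $\alpha_1+\gamma_1\le5$, of $A_\alpha C_\gamma$ tensored with the irreducible module of highest weight $\chi(\alpha,\gamma)$; see~\cite[\S5]{SSW}.

\begin{lemma}\label{le:cores}
The module $\mathcal F^0/\mathcal F^1$ is a quotient of the sum of the cores in Theorem~\ref{th:five}, and each core occurs in $R$.
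\end{lemma}

\begin{proof}
By Lemma~\ref{le:net}, only types $A_\alpha B_kC_\gamma$ occur. The case $k=0$ is classical, so let $k\ge1$. Modulo the pairings, such a type occurs once in $R$ if $\alpha_1+\gamma_1\le5$ and $\chi(\alpha,\gamma)$ occurs in $U_k$, and otherwise not at all. We remove decomposable types.

A column of length five splits off a determinant. An invariant alternating in four vectors depends on them through the covector $\zeta=x_1\wedge\cdots\wedge x_4$. In a network with $k\ge1$, this covector meets some $b^{ij}$. Since $b\zeta$ is a combination of terms $(b\wedge x_1\wedge x_2\wedge x_3)x_4$, the network decomposes. Likewise, the vector $\xi_1\wedge\cdots\wedge\xi_4$ meets some $b_{ijk}$ and splits off factors $b(\xi_1,\xi_2)$. So all columns of $\alpha$ and $\gamma$ have length at most three. By~\eqref{eq:wedge}, this leaves the cores and
$$
B_2C_{31},\quad B_3C_{33},\quad A_2B_3C_3,\quad A_1B_4C_{31},\quad B_5C_{311}.
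$$
In these five cases, treat $b'=\xi_1\wedge\xi_2\wedge\xi_3$ as a further bivector, apply Lemma~\ref{le:net}, and alternate in $b_1,\ldots,b_k$. Terms with a hole $b_i\wedge b_j$ disappear. Terms with a hole $b_i\wedge b'$ split off factors $b_i(\xi_1,\xi_2)$. What remains is an invariant alternating in $k+1$ bivectors. It would require, respectively, $\omega_1$ in $U_3$; $\omega_3$ in $U_4$; $\omega_3$ in $U_4$; $\omega_1+\omega_4$ or $0$ in $U_5$; and $2\omega_1$ or $\omega_2$ in $U_6$. None of these occurs.
\end{proof}

\begin{lemma}\label{le:holes}
Let $k,h\ge1$. The part of $\mathcal F^h/\mathcal F^{h+1}$ obtained from a core $A_\alpha B_kC_\gamma$ is a quotient of
$$
\bigoplus_{\nu\subseteq\gamma,\ |\nu|=h}A_\alpha\,B_{(k+h,\nu')}\,C_{\gamma/\nu},
$$
where $\nu'$ is the conjugate partition and $C_{\gamma/\nu}$ is the skew Schur module.
\end{lemma}

\begin{proof}
Substituting holes means replacing $C$ by $C\oplus S^2B$. So the part in question is a quotient of $\bigoplus_\nu A_\alpha B_k(S^2B)_\nu C_{\gamma/\nu}$. In a network, each covector meets some $b^{ij}$, and $b(b\wedge b)=0$. By Lemma~\ref{le:net}, the class therefore vanishes whenever a hole is $b\wedge b$ and any one of the $k$ alternating arguments is $b$.

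Consider the quotient of $B_k\otimes(S^2B)^{\otimes h}$ by these relations. Its dual consists of the polynomial maps $f:B^h\to\Lambda^kB^*$ that are quadratic in each argument $b_t$ and satisfy $\iota_{b_t}f=0$ for all $t$. Let $\mathcal S$ and $\mathcal Q$ be the tautological subbundle and quotient bundle on the Grassmannian of $h$-planes in $B$. On independent tuples, $f$ takes values in $\Lambda^k\mathcal Q^*$. These tuples form the frame bundle of $\mathcal S$. So our maps embed into the $\GL_h$-weight space of weight $(2,\ldots,2)$ of
$$
\bigoplus_\lambda\mathbb S_\lambda\CC^h\otimes H^0(\mathbb S_\lambda\mathcal S^*\otimes\Lambda^k\mathcal Q^*),
$$
where $\lambda$ runs through the dominant weights of $\GL_h$. By the Borel--Weil theorem~\cite[\S4.1]{Wey}, the space of sections is $\mathbb S_{(\lambda,1^k)}B^*$ if $\lambda_h\ge1$, and zero otherwise. Write $\lambda=(1^h)+\rho$, so that $|\rho|=h$. As a module for the symmetric group, the weight space of $\mathbb S_\lambda\CC^h=\det\otimes\,\mathbb S_\rho\CC^h$ is the Specht module of the transposed diagram of $\rho$. Thus only $B_{(k+h,\nu')}$ can survive in $B_k(S^2B)_\nu$, and at most once.
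\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:five}]
We proceed in three steps.

\medskip\noindent
\textbf{Step 1: every listed module occurs in $R$.} For the cores, this is Lemma~\ref{le:cores}. For a descendant $A_\alpha B_\kappa C_\gamma$, it suffices that $\chi(\alpha,\gamma)$ occurs in $U_\kappa$. In the representation ring of $\SL_5$,
$$
U_{rj}=U_rU_j-U_{r+1}U_{j-1},\quad U_{r11}=U_rU_{11}-U_{r+1,1},\quad U_{921}=U_9U_{21}-U_1U_1 .
$$
Here $U_{11}$ has constituents $2\omega_2$ and $\omega_4$, and $U_{21}$ has constituents $\omega_1+\omega_2+\omega_3$, $\omega_2+\omega_4$ and $\omega_1$. By~\eqref{eq:wedge} and Pieri's rule, the multiplicity of $\chi$ is $1-0$ for the pairs $(\kappa;\chi)$
\begin{gather*}
(11;\omega_4),\ (21;\omega_1),\ (31;\omega_3),\ (41;\omega_1+\omega_4),\ (51;2\omega_1),\ (51;\omega_3+\omega_4),\\
(61;\omega_1+\omega_3),\ (71;2\omega_1+\omega_4),\ (81;2\omega_4),\ (81;\omega_1+\omega_2),\ (91;\omega_1+\omega_4),\\
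(52;\omega_4),\ (62;\omega_1),\ (92;2\omega_1),\ (311;0),
\end{gather*}
and it is $2-1$ for
\begin{gather*}
(61;\omega_1+2\omega_4),\ (71;\omega_2+\omega_4),\ (72;\omega_3),\ (82;\omega_1+\omega_4),\ (73;0),\\
(711;2\omega_4),\ (811;\omega_1+\omega_4),\ (911;\omega_2),\ (921;\omega_4).
\end{gather*}
This covers all descendants.

\medskip\noindent
\textbf{Step 2: the listed modules generate $R$.} The space $\mathcal F^h/\mathcal F^{h+1}$ is spanned by cores with $h$ holes. A hole in $A_1C_1$ gives $A_1B_{11}$. A hole in $C_5$ gives a combination of products $b(\xi_1,\xi_2)b'(\xi_3,\xi_4)$. To the other cores we apply Lemma~\ref{le:holes}. Since $\dim U=10$, a diagram in $B$ with more than ten rows does not occur in $R$. If it has exactly ten rows, a highest weight vector is divisible by the determinant of ten bivectors. So for $h\ge1$ we need only $k+h\le9$. This gives exactly the listed descendants and, from $A_3B_7C_2$, the module $A_3B_{911}$.

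The last module occurs once in $R$, by the entry $(911;\omega_2)$ above. We show that it is decomposable. Let $c=b_1\wedge\cdots\wedge b_9\in\Lambda^9U\cong\Lambda^2V^*$, and consider the value of the three-form $(b_1\wedge b_1)\wedge c$ on three vectors. It is a sum of products of two invariants. It lies in the image of $A_3B_{11}B_9$ and involves only nine bivectors, so it has type $A_3B_{911}$. It is nonzero for $b_1=e_1\wedge e_2+e_3\wedge e_4$ and $b_1,\ldots,b_9$ a basis of the kernel of $e_1^*\wedge e_3^*$.

\medskip\noindent
\textbf{Step 3: no listed module occurs in $R_+^2$.} By Step~2, it suffices to show that none occurs in a tensor product of two or more listed modules. For $A_5$ and $C_5$ this is clear. To a type $A_\alpha B_\kappa C_\gamma$ attach the numbers
$$
s=|\alpha|+|\gamma|+|\kappa|-\kappa_1,\qquad k=2\kappa_1-|\kappa| .
$$
A descendant has the same $s$ and $k$ as its core. The length of the first column is subadditive in tensor products. Hence a constituent of a product of types with numbers $(s_i,k_i)$ satisfies
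$$
s=\sum s_i+t,\qquad k=\sum k_i-2t\qquad\text{for some }t\ge0 .
$$
Its diagrams also contain those of each factor. So $\Lambda^{10}B$ is never a factor of a listed type, and all factors have $s_i\ge2$. This settles $s\le3$.

For $s=4$ there would be two factors with $s_i=2$, and $t=0$. Then $k_i\in\{0,1,9\}$, whereas the listed types have $3\le k\le8$.

For $s=5$ the remaining types have $5\le k\le7$, $\kappa_1\le8$ and $\alpha_1=3$. So $A_2B_9$ is not a factor. The value of $k$ then forces one factor with $s_1=2$, $k_1\le1$ and one with $s_2=3$, $4\le k_2\le7$. Both have $\alpha_1\le1$, which contradicts $\alpha_1=3$.

Finally, the only product that could contain $A_{33}B_7$ is that of $A_3B_1$ and $A_{111}B_6$. But $A_{33}$ does not occur in $A_3A_{111}$.

\medskip
By Step~2, $R_+/R_+^2$ is a quotient of the sum of the listed modules. By Steps~1 and~3, each of them survives there and occurs nowhere else in $R$.
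\end{proof}

\begin{remark}
For bivectors alone, the minimal generators are $B_{311}$ in degree five, and $B_{73}$ and $\Lambda^{10}B$ in degree ten. So an invariant of degree ten that has degree at least three in one bivector is decomposable. In particular, the graphs 3a, 3b and 3d listed in~\cite[Prop.~5.1]{Br} are reducible.
\end{remark}

\section{An outlook}\label{sec:out}

We have not determined a minimal generating set for $\SL_5$ when both $\Lambda^2V$ and $\Lambda^3V$ occur. There, holes of both variances appear, and Lemma~\ref{le:holes} no longer controls all of them.

The induction of Section~\ref{sec:rel} reduces the completeness of a system of relations to its stability under one operator. An analogous operator exists for every $\Lambda^iV$. The relations among the generators of Theorem~\ref{th:five} would be a natural next case for this method.

\begin{thebibliography}{99}

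\bibitem{Br} L. Braun, \textit{Invariant rings of sums of fundamental representations of $\SL_n$ and colored hypergraphs}, arXiv:1807.09642 (2018).

\bibitem{Br2} L. Braun, \textit{Completing the classification of representations of $\SL_n$ with complete intersection invariant ring}, arXiv:1812.01978 (2018).

\bibitem{CSS} C. Cs\'aki, M. Schmaltz, W. Skiba, \textit{Confinement in $N=1$ supersymmetric gauge theories and model building tools}, Phys. Rev. D \textbf{55} (1997), 7840--7858.

\bibitem{EW} T. J. Enright, J. F. Willenbring, \textit{Hilbert series, Howe duality and branching for classical groups}, Ann. of Math. \textbf{159} (2004), 337--375.

\bibitem{GRS} F. D. Grosshans, G.-C. Rota, J. A. Stein, \textit{Invariant theory and superalgebras}, CBMS Regional Conference Series in Mathematics \textbf{69}, Amer. Math. Soc., 1987.

\bibitem{Hu} R. Q. Huang, \textit{Invariants of sets of lines in projective 3-space}, J. Algebra \textbf{143} (1991), 208--218.

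\bibitem{PV} V. L. Popov, E. B. Vinberg, \textit{Invariant theory}, in: Algebraic Geometry IV, Springer, 1994, 123--278.

\bibitem{Pou} P. Pouliot, \textit{Spectroscopy of gauge theories based on exceptional Lie groups}, arXiv:hep-th/0107151 (2001).

\bibitem{SSW} S. V. Sam, A. Snowden, J. Weyman, \textit{Homology of Littlewood complexes}, Selecta Math. (N.S.) \textbf{19} (2013), 655--698.

\bibitem{Va} D. R. Vazzana, \textit{Invariants and projections of six lines in projective space}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2673--2688.

\bibitem{Weyl} H. Weyl, \textit{The classical groups}, Princeton Univ. Press, 1946.

\bibitem{Wey} J. Weyman, \textit{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics \textbf{149}, Cambridge Univ. Press, 2003.

\end{thebibliography}
\end{document}
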